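# Marginal Reputation with Indistinguishable Commitment Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-run player acts on private signals, and short-run players see evidence only of her past actions. Luo and Wolitzky (2025) show that she secures the payoff of a commitment strategy that is confound-defeating and statistically distinguishable from every other commitment type. We prove a payoff bound that needs neither hypothesis, and we find the exact payoff that a commitment type guarantees uniformly over priors and action costs. Distinguishability can be dropped for generic commitment types if the long-run player has at least three actions. With two actions it cannot, although in deterrence games a type that nearly always fights repairs the failure. We also find the optimal form of Luo and Wolitzky's prior-dependent bound. Their salience weight can be divided by the target type's prior share among its confounds, and cannot be raised further. When actions are observed, any positive salience secures the whole commitment payoff.

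**Keywords.** Reputation, repeated games, confounded learning, self-confirming beliefs, optimal transport, deterrence.

**JEL Codes.** C73, D83

## 1 Introduction

A defender wants to be known for fighting when she is attacked. An adviser wants to be known for recommending an action when it is appropriate. If outsiders see what such a player did but not what she knew, her record shows only how often she takes each action.

Luo and Wolitzky (2025), henceforth LW, show that this can be enough. A patient long-run player secures the payoff from committing to a strategy $s^*$ under two hypotheses. First, $s^*$ is *confound-defeating*: she strictly prefers it to other strategies with the same action frequencies. Second, $s^*$ is *not behaviorally confounded*: no other commitment type matches those frequencies against any short-run best response.

The second hypothesis is demanding. When a short-run player's action affects the long-run player's signal, it can fail for an open set of commitment types. For that case LW give a weaker bound. It averages the commitment payoff with the often vacuous bound of Fudenberg and Levine (1992), using a weight $\beta$ called *salience*. This paper asks how much of the loss is real.

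Our starting point is that two types stay confounded only if the short-run players keep taking an action that confounds them. That action must also be a best response to the resulting belief. We call such a configuration *self-confirming*. Theorem 1 shows that, in any game, patient equilibrium play splits the prior into self-confirming beliefs. If actions are observed, the long-run player can also steer the posterior. She then secures any payoff $v$ such that the prior lies outside the closed convex hull of the self-confirming beliefs that yield at most $v$.

We draw three conclusions.

First, the payoff that a commitment type guarantees for all priors and all action costs is exactly the lowest payoff at a self-confirming belief that includes this type (Theorem 2). For a confound-defeating type, this replaces LW's second hypothesis with a necessary and sufficient condition.

Second, that hypothesis is generically unnecessary when the long-run player has at least three actions (Theorem 3). This holds for every prior, even if the target is confounded by infinitely many types. With two actions the statement is false. In deterrence games, however, it is restored by the presence of a type that nearly always fights (Theorem 4).

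Third, the optimal salience weight is $\beta/m$, where $m$ is the prior share of $s^*$ among the types that can be confounded with it. If actions are observed, the weight is $1$ whenever $\beta>0$ (Theorem 5).

We do not compute the limit payoff for every fixed game and prior. Section 8 describes what remains.

**Related Literature.** The model, the confound-defeating property, and the observation that the rational type solves an optimal transport problem at each history are due to LW. We refer to their results by the numbering of their November 2024 preprint. Our merging estimate is the entropy argument of Gossner (2011), which refines Fudenberg and Levine (1989, 1992).

The closest other work is Pei (2020, 2021), where the long-run player knows a persistent payoff-relevant state. Pei (2021) has her choose actions selectively so that posterior odds stay in a half-space. He also obtains a fractional bound under noisy monitoring and proves a converse by varying her payoff function. We borrow all three ideas. His confounding types are strategic. Ours are committed, and whether they can be told apart depends on the short-run players' actions.

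Deb and Ishii (2025) overcome uncertainty about monitoring with dynamic commitment types that alternate between teaching and collecting payoffs. The deviation behind Theorem 4 also has a teaching phase, but it needs only stationary types.

Our terminology follows Fudenberg and Levine (1993). The splitting of beliefs goes back to Aumann and Maschler (1995), and the envelope in Theorem 1 mirrors that of Lipnowski and Ravid (2020) for cheap talk. The special role of two actions in confounded learning also appears in Smith and Sørensen (2000).

**Organization.** Section 2 gives an example and Section 3 the model. Section 4 proves the general bound. Sections 5, 6 and 7 treat prior-free guarantees, generic types and salience. Section 8 concludes. Omitted proofs are in the Appendix.

## 2 Motivating Example

Consider LW's deterrence game. Each period a short-run player cooperates ($C$) or defects ($D$). The long-run player privately sees a signal $c$ or $d$, which matches his action with probability $p\in(1/2,1)$. She then accommodates ($A$) or fights ($F$), and her action is public. The short-run player's payoffs are on the left and hers are on the right:

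$$
\begin{array}{c|cc} & C & D\\ \hline A & 1 & 1+g\\ F & -l & 0\end{array}
\qquad\qquad
\begin{array}{c|cc} & c & d\\ \hline A & 1 & y\\ F & x & 0\end{array}
$$

Here $g,l>0$, $x,y\ge0$ and $x+y<1$. Write a strategy as $s=(f_c,f_d)$, the probabilities of fighting after each signal. The short-run player's gain from cooperating is

$$
G(s)=(1+g)\big[(1-p)f_c+pf_d\big]-(1+l)\big[pf_c+(1-p)f_d\big]-g .
$$

Let $s^*=(0,1)$ and assume $G(s^*)>0$. Committing to $s^*$ then yields $p$. Assume that this exceeds her minmax payoff, $1-p+py$.

The long-run player is rational, committed to $s^*$, or committed to some $s'\ne s^*$, each with positive probability. Let $s^{\mathrm{av}}$ be the prior average of the two commitment strategies. Say that $s'$ *confounds $s^*$ at $\theta$* if the two fight equally often when $C$ is played with probability $\theta$. There is at most one such $\theta$. Let $\underline U_1(\delta)$ be the infimum of her Nash equilibrium payoffs.

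**Proposition 1.**

1. *If $s'$ confounds $s^*$ at no $\theta<1$, or if $G(s^{\mathrm{av}})>0$, then $\liminf_{\delta\to1}\underline U_1(\delta)\ge p$.*
2. *Suppose that $s'$ confounds $s^*$ at $\theta<1$ and $G(s^{\mathrm{av}})\le0$. If $\theta=0$, then $\underline U_1(\delta)=1-p+py$ for all $\delta$. If $\theta>0$, $y=0$, and the rational type is likely enough, then $\underline U_1(\delta)\le\theta p+(1-\theta)(1-p)<p$ for all $\delta$.*
3. *Suppose that $s'$ confounds $s^*$ at $\theta>0$, and add a type that always fights, with any positive probability. Then $\liminf_{\delta\to1}\underline U_1(\delta)\ge p$.*

LW illustrate salience with $s'=(1-p,1-p)$ and obtain the bound $\beta p+(1-\beta)(1-p)$. This type confounds $s^*$ only at $\theta=1$, so part 1 gives $p$ for every prior. Part 2 shows that confounding can nevertheless do harm for an open set of types and priors. Part 3 shows that an additional commitment type can undo the harm.

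## 3 Model

### 3.1 The Stage Game

Player 1 is long-lived, and players 0 and 2 are short-lived. All action and signal sets are finite. Player 0 chooses $a_0\in A_0$, and player 1 privately observes $y_0\sim\rho_0(\cdot|a_0)$. Players 1 and 2 then choose $a_1\in A_1$ and $a_2\in A_2$ simultaneously, which generates a public signal $y_1\sim\rho_1(\cdot|a_1,a_2)$. Payoffs are $u_0(a_0,a_1)$ and $u_i(y_0,a_1,a_2)$ for $i=1,2$.

Player 1's strategies form the set $S=\Delta(A_1)^{Y_0}$. Write $\alpha=(\alpha_0,\alpha_2)$ for the short-run players' mixed actions and $\rho(\alpha_0)$ for the law of $y_0$. The *marginal* $\phi(\alpha_0,s)$ is the law of $a_1$. Throughout, $\|\cdot\|$ is the $\ell^1$ norm.

**Assumption 1.** *(1) Each $\rho_0(\cdot|a_0)$ has full support. (2) For each $\alpha_2\in\Delta(A_2)$, the vectors $\rho_1(\cdot|a_1,\alpha_2)$, $a_1\in A_1$, are linearly independent.*

LW state (2) for pure $a_2$, but their optimal transport characterization uses it for mixed $\alpha_2$. We do not need their restriction on the support of $y_1$.

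Some results use a stronger condition. A signal $y_1$ is *neutral* if $\rho_1(y_1|a_1,a_2)$ does not depend on $a_1$. It *reveals* $a$ if it is impossible whenever $a_1\neq a$. Monitoring is *revealing* if every signal is neutral or reveals an action. This covers observed actions, and also actions that are observed only some of the time, as in LW's delegation game.

Let $B(s)$ be the set of profiles $\alpha$ in which both short-run players best respond, given $s$. This correspondence has nonempty values and a closed graph. Let $B_0(s)$ contain those $\alpha$ that lie in $B(s')$ for some $s'$ with $\phi(\alpha_0,s')=\phi(\alpha_0,s)$. Define

$$
V(s)=\min_{\alpha\in B(s)}u_1(\alpha,s),\qquad V_0(s)=\min_{\alpha\in B_0(s)}u_1(\alpha,s).
$$

The best payoff consistent with a marginal $\psi\in\Delta(A_1)$ is the value of an optimal transport problem:

$$
\hat u(\alpha,\psi)=\max\{u_1(\alpha,s): s\in S,\ \phi(\alpha_0,s)=\psi\}. \tag{1}
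$$

A strategy $s$ is *undominated at $\alpha$* if it solves (1) for its own marginal. It is *confound-defeating* if it is the unique solution for every $\alpha\in B_0(s)$. When $u_1$ is strictly supermodular in $(y_0,a_1)$, the confound-defeating strategies are the monotone ones (LW, Proposition 6).

### 3.2 The Repeated Game

Player 1 has discount factor $\delta$, and the short-run players observe past public signals. Her type is drawn from a prior $\mu_0$ on $\Omega=\{\omega_R\}\cup\Omega_c$. Type $\omega_R$ is rational. The set $\Omega_c\subset S$ is countable, and commitment type $s$ plays $s$ in every period. For $\nu\in\Delta(\Omega_c)$, let $s_\nu=\sum_s\nu(s)s$.

Strategies depend on the public history. In a Nash equilibrium, the short-run players best respond at every history of positive probability, and the rational type's strategy is optimal. We do not assume that $\mu_0$ has full support, and we require this optimality even if $\mu_0(\omega_R)=0$. Equilibria exist by the usual truncation argument (Fudenberg and Levine, 1983). Player 1 *secures* $v$ if $\liminf_{\delta\to1}\underline U_1(\delta)\ge v$.

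A commitment type $s$ is a *confound* of $s^*$ if $s\ne s^*$ and $\phi(\alpha_0,s)=\phi(\alpha_0,s^*)$ for some $\alpha\in\bigcup_{s'\in S}B(s')$. In LW's terminology, a type without confounds is not behaviorally confounded. Their main result is as follows.

**Theorem 0** (LW, Theorem 1). *If $\mu_0(s^*)>0$, and $s^*$ is confound-defeating and has no confound, then player 1 secures $V(s^*)$.*

## 4 The Splitting Theorem

### 4.1 Self-Confirming States

A *state* is a triple $\xi=(\mu,\alpha,r)$, consisting of a belief $\mu\in\Delta(\Omega)$, a short-run profile $\alpha$, and a strategy $r\in S$ for the rational type. Let $s_\omega$ be the strategy of type $\omega$, with $s_{\omega_R}=r$. Define

$$
\bar s(\xi)=\sum_\omega\mu(\omega)s_\omega,\qquad U(\xi)=\hat u\big(\alpha,\phi(\alpha_0,\bar s(\xi))\big).
$$

**Definition 1.** A state is *self-confirming* if

1. $\alpha\in B(\bar s(\xi))$;
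2. $r$ is undominated at $\alpha$, or $\mu(\omega_R)=0$; and
3. all types in the support of $\mu$ have the same marginal against $\alpha_0$.

A *splitting* of $\mu_0$ is a probability measure $\tau$ on self-confirming states with $\int\mu\,d\tau=\mu_0$. If $\mu_0(\omega)>0$, let $\tau^\omega$ be the probability measure with density $\mu(\omega)/\mu_0(\omega)$ relative to $\tau$. Finally, let $\mathcal L(v)$ be the set of beliefs $\mu$ that belong to some self-confirming state with $U(\xi)\le v$.

We need two elementary facts. The first implies that $U$ is bounded and continuous.

**Lemma 1.** *The function $\hat u$ is Lipschitz.*

*Proof.* Let $s$ attain $\hat u(\alpha,\psi)$, and consider another pair $(\alpha',\psi')$. Put $e=\|\phi(\alpha_0',s)-\psi'\|$, so that $e\le\|\alpha_0-\alpha_0'\|+\|\psi-\psi'\|$. By maximal coupling, we can follow $s$ by a random relabeling of the action that produces the marginal $\psi'$ against $\alpha'_0$ and changes the action with probability $e/2$. Hence $\hat u(\alpha',\psi')\ge u_1(\alpha',s)-e\max|u_1|$. Since $u_1(\cdot,s)$ is Lipschitz uniformly in $s$, the claim follows by symmetry. ∎

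Fix an equilibrium, and let $\bar{\mathbb P}$ be the law of the public history, averaged over types. Each history of positive probability determines a state $\xi_t=(\mu_t,\alpha_t,r_t)$ and a predicted marginal $\bar\phi_t=\phi(\alpha_{0,t},\bar s(\xi_t))$.

A *plan* assigns a marginal $\psi_t$ to each history. Player 1 executes it by playing a strategy that attains $\hat u(\alpha_t,\psi_t)$. The plan is *$K$-bounded* if its law $\mathbb Q$ satisfies $\mathbb Q(h)\le K\bar{\mathbb P}(h)$ for all finite histories $h$.

**Lemma 2.** *There is a constant $C_0$, depending only on $\rho_1$, such that every $K$-bounded plan satisfies*

$$
\sum_{t\ge0}\mathbb E^{\mathbb Q}\|\psi_t-\bar\phi_t\|^2\le C_0\log K .
$$

*Proof.* Over any finite horizon, the relative entropy of $\mathbb Q$ with respect to $\bar{\mathbb P}$ is at most $\log K$. By the chain rule and Pinsker's inequality, the expected squared distances between the one-period signal distributions sum to at most $2\log K$. By Assumption 1(2) and compactness of $\Delta(A_2)$, each such distance is at least a fixed positive multiple of $\|\psi_t-\bar\phi_t\|$. ∎

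### 4.2 Payoff Lower Bound

**Theorem 1.** *Let $v$ be a limit of equilibrium payoffs as $\delta\to1$.*

1. *There is a splitting $\tau$ of $\mu_0$ such that $v\ge\int U\,d\tau^\omega$ for every type with $\mu_0(\omega)>0$, with equality for the rational type.*
2. *If monitoring is revealing, then $\mu_0$ lies in the closed convex hull of $\mathcal L(v)$.*

The theorem applies in particular to $v=\liminf_{\delta\to1}\underline U_1(\delta)$. Under revealing monitoring, player 1 therefore secures

$$
\inf\{v:\mu_0\in\overline{\operatorname{conv}}\,\mathcal L(v)\},
$$

the quasiconvex envelope of the lowest self-confirming payoff.

The idea is that beliefs form a martingale and learning eventually stops, so equilibrium play splits the prior. By imitating a type, player 1 obtains the average payoff conditional on that type. When her actions are revealed she can do better. If a hyperplane separates the prior from the bad beliefs, she can stay on the good side of it while rarely surprising her opponents.

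*Proof.* Take equilibria with discount factors $\delta_n\to1$ and payoffs $v_n\to v$. We pass to subsequences without comment.

*Step 1: The Distribution of States.* Let $\tau_n$ be the law of $\xi_t$ under $\bar{\mathbb P}_n$ when $t$ is drawn independently with probability $(1-\delta_n)\delta_n^t$. Since posteriors form a martingale, $\int\mu\,d\tau_n=\mu_0$.

These measures are tight. Given $\varepsilon>0$, choose finite sets $\Omega_j$, $j\ge1$, with $\mu_0(\Omega\setminus\Omega_j)\le\varepsilon4^{-j}$. The beliefs that satisfy $\mu(\Omega\setminus\Omega_j)\le2^{-j}$ for all $j$ form a compact set. By Markov's inequality it has $\tau_n$-probability at least $1-\varepsilon$. Hence $\tau_n$ converges weakly to some $\tau$ with $\int\mu\,d\tau=\mu_0$.

Every state reached in equilibrium satisfies condition 1 of Definition 1. It also satisfies condition 2, as LW observe. Otherwise the rational type could raise her payoff at a history she reaches, without changing the law of the public history. By Lemma 1, these two conditions define a closed set, so they hold $\tau$-almost surely.

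*Step 2: The Value of a Plan.* Take a $K$-bounded plan in each equilibrium, with $K$ independent of $n$. Define $\tau_n'$ like $\tau_n$, using the plan's law in place of $\bar{\mathbb P}_n$. Then $\tau'_n\le K\tau_n$, so $\tau'_n$ converges to a probability measure $\tau'\le K\tau$.

By Lemmas 1 and 2 and Jensen's inequality, the plan's payoff differs from $\int U\,d\tau_n'$ by at most a constant times $\sqrt{(1-\delta_n)\log K}$. The payoff therefore converges to $\int U\,d\tau'$. Since the plan is not a profitable deviation,

$$
v\ge\int U\,d\tau'. \tag{2}
$$

*Step 3: Imitating a Type.* Let $\mu_0(\omega)>0$, and consider the plan $\psi_t=\phi(\alpha_{0,t},s_\omega)$. By Bayes' rule, its law is $\bar{\mathbb P}_n(h^t)\mu_t(\omega)/\mu_0(\omega)$. The plan is thus $1/\mu_0(\omega)$-bounded, and $\tau'=\tau^\omega$. Lemma 2 also gives

$$
\int\mu(\omega)\,\|\phi(\alpha_0,s_\omega)-\phi(\alpha_0,\bar s(\xi))\|^2\,d\tau_n\longrightarrow0 .
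$$

The integrand is bounded and continuous, so it vanishes $\tau$-almost surely. As $\Omega$ is countable, condition 3 holds almost surely, and $\tau$ is a splitting.

The inequalities in part 1 now follow from (2). For $\omega=\omega_R$, condition 2 shows that the plan's payoff is exactly $v_n$, which gives equality.

*Step 4: Steering the Posterior.* Suppose that monitoring is revealing and $\mu_0\notin\overline{\operatorname{conv}}\,\mathcal L(v)$. By separation in $\ell^1$, and after subtracting a constant, there is a bounded function $\zeta:\Omega\to\mathbb R$ such that

$$
\langle\zeta,\mu_0\rangle>0>\langle\zeta,\mu\rangle\qquad\text{for all }\mu\in\mathcal L(v).
$$

Put $Z_t=\langle\zeta,\mu_t\rangle$. For each action with $\bar\phi_t(a)>0$, let

$$
Z_t^a=\sum_\omega\zeta(\omega)\,\mu_t(\omega)\,\frac{\phi(\alpha_{0,t},s_\omega)[a]}{\bar\phi_t(a)} .
$$

After a signal that reveals $a$, we have $Z_{t+1}=Z_t^a$. After a neutral signal, $Z_{t+1}=Z_t$. Moreover, $\sum_a\bar\phi_t(a)Z_t^a=Z_t$. Whenever $Z_t>0$, let the plan be

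$$
\psi_t(a)=\frac{\bar\phi_t(a)\max\{Z_t^a,0\}}{\sum_b\bar\phi_t(b)\max\{Z_t^b,0\}},
$$

with $\psi_t(a)=0$ if $\bar\phi_t(a)=0$. The denominator is at least $Z_t$. So every action that the plan uses has $Z_t^a>0$ and $\psi_t(a)/\bar\phi_t(a)\le Z^a_t/Z_t$. Neutral signals have the same probability under the plan as under $\bar{\mathbb P}_n$. By induction, every history reached under the plan satisfies

$$
Z_t>0\qquad\text{and}\qquad\mathbb Q_n(h^t)\le\bar{\mathbb P}_n(h^t)\,Z_t/Z_0 .
$$

The plan is therefore $K$-bounded with $K=\sup|\zeta|/Z_0$. The limit $\tau'$ is concentrated on self-confirming states, because $\tau'\le K\tau$. It is also concentrated on the closed set $\{\langle\zeta,\mu\rangle\ge0\}$. Hence $U>v$ holds $\tau'$-almost surely, which contradicts (2). ∎

## 5 The Exact Prior-Free Bound

Theorem 0 holds for every prior that gives $s^*$ positive probability. We now find the best result of this kind. For any $s^*\in\Omega_c$, let

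$$
V^\circ(s^*)=\inf\{U(\xi):\xi\text{ is self-confirming and }\mu(s^*)>0\}.
$$

Theorem 0 is also insensitive to the costs of actions. For $k\in\mathbb R^{A_1}$, define

$$
u_1^k(y_0,a_1,a_2)=u_1(y_0,a_1,a_2)-k(a_1)+\sum_a s^*(y_0)[a]\,k(a).
$$

The last term is a normalization that player 1's current action does not affect. We have

$$
u_1^k(\alpha,s)=u_1(\alpha,s)-k\cdot\big(\phi(\alpha_0,s)-\phi(\alpha_0,s^*)\big).
$$

Replacing $u_1$ by $u_1^k$ preserves the payoff from $s^*$ and the ranking of strategies with a common marginal. It therefore preserves $V(s^*)$, $V^\circ(s^*)$, and both of LW's hypotheses.

**Theorem 2.** *For every $s^*\in\Omega_c$,*

$$
\inf_{\mu_0,\,k}\ \liminf_{\delta\to1}\underline U_1(\delta)=V^\circ(s^*),
$$

*where the infimum is over priors on $\Omega$ with $\mu_0(s^*)>0$ and over payoff functions $u_1^k$. If $s^*$ is confound-defeating, the equality remains true when we also require $\mu_0(\omega_R)>0$.*

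We first record what the confound-defeating property contributes.

**Lemma 3.** *Let $s^*$ be confound-defeating, and let $\xi$ be self-confirming with $\mu(s^*)>0$. Let $\nu$ be obtained from $\mu$ by moving the weight of $\omega_R$ to $s^*$. Then $\alpha\in B_0(s^*)$, $U(\xi)=u_1(\alpha,s^*)$, and $\bar s(\xi)=s_\nu$.*

*Proof.* Conditions 1 and 3 of Definition 1 give $\alpha\in B_0(s^*)$. So $s^*$ uniquely solves (1) for the common marginal. By condition 2, $r=s^*$ whenever $\mu(\omega_R)>0$. ∎

*Proof of Theorem 2.* The measure $\tau^{s^*}$ in Theorem 1 is concentrated on self-confirming states with $\mu(s^*)>0$. So player 1 always secures $V^\circ(s^*)$.

Conversely, fix such a state $\xi=(\mu,\alpha,r)$, and let $\psi=\phi(\alpha_0,s^*)$. We may assume that $r$ attains $\hat u(\alpha,\psi)$. This is automatic if $\mu(\omega_R)>0$, and otherwise $r$ can be chosen freely. Let $k$ be a vector of multipliers for the marginal constraint in the linear program (1). By duality,

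$$
\max_{s\in S}u_1^k(\alpha,s)=u_1^k(\alpha,r)=U(\xi).
$$

Take the prior $\mu_0=\mu$, and let $\alpha$ and $r$ be played after every history. The posterior never moves, so the short-run players best respond. The rational type maximizes her stage payoff and cannot affect future play. This is an equilibrium with payoff $U(\xi)$ for every $\delta$.

If $s^*$ is confound-defeating, Lemma 3 lets us first set $r=s^*$ and divide the weight $\nu(s^*)$ equally between $s^*$ and $\omega_R$. ∎

**Definition 2.** A *trap* for $s^*$ is a pair $(\nu,\alpha)$, with $\nu\in\Delta(\Omega_c)$ and $\nu(s^*)>0$, such that

1. all types in the support of $\nu$ have the same marginal against $\alpha_0$;
2. $\alpha\in B(s_\nu)$; and
3. $u_1(\alpha,s^*)<V(s^*)$.

Theorem 2 and Lemma 3 give the following.

**Corollary 1.** *Let $s^*\in\Omega_c$ be confound-defeating. Player 1 secures $V(s^*)$ for all action costs and all priors with $\mu_0(s^*)>0$ if and only if $s^*$ has no trap.*

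A trap must involve a confound, since otherwise $\alpha\in B(s^*)$. Theorem 0 is thus a special case.

Theorem 2 is also informative without the confound-defeating property. In LW's trust game, two states are equally likely and the customer's trust is worth $2$. Effort costs $1$ in the good state. In the bad state it costs $1+w$ if she is trusted and $1+z$ if not. The only commitment type, $s^*$, exerts effort just in the good state, and trust is its unique best response.

LW's results do not cover the case $w<0<z$. In that case, if the probability of trust is below $z/(z-w)$, then $s^*$ is the only undominated strategy with its marginal. No self-confirming state that includes $s^*$ can have so little trust. Player 1 therefore secures $2z/(z-w)-1/2$, whereas $V_0(s^*)=-1/2$.

## 6 Generic Commitment Types

### 6.1 Three or More Actions

Confounds can be abundant. Let $A_0=Y_0=A_1$, let the matrix $\rho_0$ be invertible, and let $s^*$ match the signal. Suppose that some strategy makes player 0 indifferent among all his actions. View a type $s\neq s^*$ as a stochastic matrix. It is a confound whenever it has a stationary distribution of the form $\rho(\alpha_0)$. This holds on an open set of types, and for most types when there is little noise. Traps, by contrast, are exceptional.

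For $J\subset A_0$ with $|J|\ge2$, fix $a^J\in J$ and define the affine map

$$
T_J(s)=\big(u_0(a,s)-u_0(a^J,s)\big)_{a\in J\setminus\{a^J\}}\in\mathbb R^{|J|-1}.
$$

Call $u_0$ *nondegenerate* if each $T_J$ that vanishes somewhere on $S$ maps the affine hull of $S$ onto $\mathbb R^{|J|-1}$. Almost every $u_0$ is nondegenerate. Indeed, adding a constant to each $u_0(a,\cdot)$ translates the image of $T_J$, and almost every translate of a proper affine subspace misses the origin.

**Theorem 3.** *Suppose that $|A_1|\ge3$ and $u_0$ is nondegenerate. Let $\Omega_c$ consist of a countable set $\Omega^*$ of confound-defeating strategies, together with finitely or countably many types $s^1,s^2,\dots$ drawn independently from distributions with densities on $S$. With probability one, for every prior and every $s^*\in\Omega^*$ with $\mu_0(s^*)>0$, player 1 secures $V(s^*)$.*

Confounding many types requires player 0 to mix over many actions. Making him indifferent among those actions requires many types. With three actions for player 1, the two requirements are incompatible.

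*Proof.* By Corollary 1 and countability, it suffices to show that a given $s^*\in\Omega^*$ almost surely has no trap. We exclude two countable families of null events, indexed by a nonempty set $J\subset A_0$ and a nonempty finite set $I$ of random types.

First, suppose that $|I|(|A_1|-1)>|J|-1$. Then almost surely no $\alpha_0\in\Delta(J)$ satisfies $\phi(\alpha_0,s^i)=\phi(\alpha_0,s^*)$ for all $i\in I$. To see this, fix a signal $y^\circ$ and condition on $s^i(y_0)$ for all $y_0\ne y^\circ$ and $i\in I$. Since $\rho(\alpha_0)[y^\circ]$ is bounded away from zero, the equations determine $(s^i(y^\circ))_{i\in I}$ as a Lipschitz function of $\alpha_0$. This vector has a density in dimension $|I|(|A_1|-1)$, while the image of $\Delta(J)$ has dimension at most $|J|-1$.

Second, suppose that $T_J$ is onto and $|I|\le|J|-2$. Then almost surely no $T_J(s^i)$, $i\in I$, lies in the span of $T_J(s^*)$ and the other vectors $T_J(s^j)$, $j\in I$. This is because $T_J(s^i)$ has a density on $\mathbb R^{|J|-1}$, and the span is an independent subspace of dimension at most $|I|$.

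Now let $(\nu,\alpha)$ be a trap, and let $J=\operatorname{supp}\alpha_0$. The support of $\nu$ contains no other member of $\Omega^*$, since two confound-defeating types in it would both uniquely solve the same problem (1). So it consists of $s^*$ and a nonempty set $I$ of random types. Applying the first observation to finite subsets of $I$ shows that $I$ is finite and

$$
|J|-1\ge|I|(|A_1|-1)\ge2|I|\ge|I|+1 .
$$

Player 0 is indifferent on $J$, so

$$
0=T_J(s_\nu)=\nu(s^*)T_J(s^*)+\sum_{i\in I}\nu(s^i)T_J(s^i).
$$

By nondegeneracy $T_J$ is onto, and this contradicts the second observation. ∎

In a strictly supermodular game, we may take $\Omega^*$ to be any countable set of monotone strategies. Player 1 then secures the commitment payoff of each one that has positive probability, however much weight the prior puts on generic confounds.

### 6.2 Two Actions

Three actions are necessary in Theorem 3. Proposition 1(2) applies to every $s'$ near $(f,f)$ with $1-p<f<p$, provided that $s'$ has enough weight relative to $s^*$. Deterrence games nevertheless offer a way out.

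Suppose that $A_1=\{A,F\}$, player 2 is absent, and $Y_0$ is ordered. Suppose also that there is an action $D\in A_0$ for which $\rho_0(y_0|D)/\rho_0(y_0|a_0)$ is weakly increasing in $y_0$ for every $a_0$. Let $f(s)$ be the probability that $s$ fights against $D$. A *threshold strategy* plays $A$ below some signal and $F$ above it.

A strategy $s^\dagger$ is *tough* if $D$ is the unique best response to every $s$ that has the same marginal as $s^\dagger$ against some $\alpha_0$. If $D$ is the unique best response to always fighting, as in Section 2, then every strategy close enough to always fighting is tough.

**Theorem 4.** *Let $s^*$ be a confound-defeating threshold strategy with $0<f(s^*)<1$. Suppose that no other commitment type has $f(s)=f(s^*)$. If the prior gives positive probability to $s^*$ and to a tough type $s^\dagger$ with $f(s^\dagger)>f(s^*)$, then player 1 secures $V(s^*)$.*

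Every confound fights less often than $s^*$ against $D$. By first imitating the tough type, player 1 provokes $D$ and discredits all the confounds. She then switches to $s^*$.

Distinguishability is thus needed only at one pure action. Suppose that the other types are infinitely many independent draws from a positive density, and that $D$ is the unique best response to always fighting. Then the conditions on the other types hold almost surely, for every full-support prior.

## 7 The Optimal Salience Bound

When traps exist, the prior matters. Fix a confound-defeating $s^*$ with $\mu_0(s^*)>0$. Let $\Omega_0$ consist of $s^*$ and its confounds, and let $m=\mu_0(s^*)/\mu_0(\Omega_0)$. Let $c_0\in[0,1)$ be any number such that

$$
\nu\in\Delta(\Omega_0)\ \text{ and }\ \nu(s^*)>c_0\quad\Longrightarrow\quad B(s_\nu)\subset B(s^*). \tag{3}
$$

LW's threshold has this property, because any belief that violates the conclusion supplies one of their confounding weights. If they have no such weight, take $c_0=0$. In the remaining cases, their Theorem 2 says that player 1 secures $\beta V(s^*)+(1-\beta)V_0(s^*)$, where

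$$
\beta=\max\left\{\frac{m-c_0}{1-c_0},\,0\right\}.
$$

**Theorem 5.** *Let $\beta^*=\beta/m$.*

1. *Player 1 secures $\beta^*V(s^*)+(1-\beta^*)V_0(s^*)$.*
2. *If monitoring is revealing and $\beta>0$, she secures $V(s^*)$.*
3. *Both statements are optimal. For all $c_0,m\in(0,1)$ and $\beta'\in(\beta^*,1]$, there is a game and prior with these values of $c_0$ and $m$ in which she does not secure $\beta'V(s^*)+(1-\beta')V_0(s^*)$. If $\beta=0$, the game can have observed actions.*

For example, with $c_0=0.05$ and $m=0.1$, the weight on the commitment payoff rises from about $0.05$ to about $0.53$. It rises to $1$ if actions are observed.

*Proof of parts 1 and 2.* Every self-confirming state with $U(\xi)<V(s^*)$ satisfies

$$
(1-c_0)\,\mu(s^*)\le c_0\,\mu(\Omega_0\setminus\{s^*\}). \tag{4}
$$

This is trivial if $\mu(s^*)=0$. Otherwise, the belief $\nu$ of Lemma 3 lies in $\Delta(\Omega_0)$, and $\alpha\in B(s_\nu)\setminus B(s^*)$. By (3), $\nu(s^*)\le c_0$. Hence $\mu(s^*)\le c_0$ and $\mu(\Omega_0\setminus\{s^*\})\ge1-c_0$, which gives (4).

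For part 1, integrate (4) against the splitting from Theorem 1:

$$
\tau^{s^*}\big(U<V(s^*)\big)\le\frac{c_0}{1-c_0}\cdot\frac{\mu_0(\Omega_0\setminus\{s^*\})}{\mu_0(s^*)}=\frac{c_0(1-m)}{(1-c_0)m}.
$$

When $\beta>0$, the right side equals $1-\beta^*$. By Lemma 3, $U\ge V_0(s^*)$ holds $\tau^{s^*}$-almost surely. Theorem 1(1) now gives the bound, including when $\beta=0$.

For part 2, note that (4) defines a closed convex set containing $\mathcal L(v)$ for every $v<V(s^*)$. If $m>c_0$, this set excludes $\mu_0$. Apply Theorem 1(2). ∎

## 8 Discussion

Behavioral confounding lowers the prior-free guarantee only when it is sustained by a short-run best response. This observation yields an exact version of LW's commitment payoff theorem and shows that their distinguishability hypothesis is generically superfluous with three or more actions. It also gives the optimal salience bound.

Two questions remain. First, our converses are worst-case statements. Theorem 2 varies the prior, its support and the action costs, and Theorem 5 varies the game. For a fixed game and prior, Theorem 1 need not be tight. For instance, start from the case $\theta>0$ of Proposition 1(2) and add the type that always fights. The new prior is still a mixture of low-payoff self-confirming beliefs, yet player 1 now secures $p$. An exact formula would have to account for such uses of one reputation to build another.

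Second, we do not know whether a dense set of generic types removes the effect of confounding in two-action games outside the class of Theorem 4.

## Appendix: Omitted Proofs

### A.1 Proof of Theorem 4

Let $\mathcal B=\{s\in\Omega_c:f(s)<f(s^*)\}$.

*Step 1: Every Confound Is in $\mathcal B$.* Identify a strategy with its probability of fighting after each signal, and let $y^\circ$ be the threshold of $s^*$. Suppose that $s\ne s^*$ has the same marginal as $s^*$ against $\alpha_0$. The ratio $\ell(y_0)=\rho_0(y_0|D)/\rho(\alpha_0)[y_0]$ is weakly increasing, because its reciprocal is an average of weakly decreasing functions. Therefore

$$
f(s)-f(s^*)=\sum_{y_0}\rho(\alpha_0)[y_0]\,\big(\ell(y_0)-\ell(y^\circ)\big)\big(s(y_0)-s^*(y_0)\big)\le0,
$$

since every term is nonpositive. Equality is excluded by hypothesis.

*Step 2: Provoking $D$.* By toughness and compactness, there is $\eta>0$ such that $D$ is the unique best response to $s$ whenever $\|\phi(\alpha_0,s)-\phi(\alpha_0,s^\dagger)\|<\eta$ for some $\alpha_0$.

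Fix an equilibrium, and let player 1 imitate $s^\dagger$. Let $M_t$ count the periods before $t$ in which player 0 does not play $D$ with probability one. Lemma 2 gives

$$
\mathbb E M_t\le C_1:=C_0\,\eta^{-2}\log\big(1/\mu_0(s^\dagger)\big)\qquad\text{for all }t .
$$

*Step 3: Discrediting $\mathcal B$.* The strategy $s^*$ takes each action with probability at least $1/R$ against every $\alpha_0$, for some $R\ge1$. So no strategy makes any signal more than $R$ times as likely as $s^*$ does. The ratios $\lambda_t(s)=\mu_t(s)/\mu_t(s^*)$ are therefore well defined, and $\lambda_{t+1}(s)\le R\lambda_t(s)$.

Let $\pi_s=f(s)\rho_1(\cdot|F)+(1-f(s))\rho_1(\cdot|A)$, and discard signals that never occur. In a period when $D$ is played, imitating $s^\dagger$ multiplies $\lambda_t(s)$ in expectation by

$$
\sum_{y_1}\frac{\pi_{s^\dagger}(y_1)\pi_s(y_1)}{\pi_{s^*}(y_1)}
=1-\big(f(s^\dagger)-f(s^*)\big)\big(f(s^*)-f(s)\big)\sum_{y_1}\frac{\big(\rho_1(y_1|F)-\rho_1(y_1|A)\big)^2}{\pi_{s^*}(y_1)} .
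$$

For $s\in\mathcal B$, this is at most some $\gamma_s\in(0,1)$ that does not depend on the equilibrium. Thus $\lambda_t(s)R^{-M_t}\gamma_s^{-(t-M_t)}$ is a supermartingale. Writing $\Lambda_t=\sum_{s\in\mathcal B}\lambda_t(s)$, we obtain, for $N\ge M$,

$$
\mathbb E\big[\Lambda_N\mathbf 1\{M_N\le M\}\big]\le R^M\sum_{s\in\mathcal B}\lambda_0(s)\,\gamma_s^{N-M}.
$$

Given $\varepsilon\in(0,1/2)$, choose $M\ge C_1/\varepsilon$. By dominated convergence, we can then choose $N$ so that the right side is at most $\varepsilon^2$. Neither choice depends on $\delta$ or on the equilibrium.

*Step 4: Switching to $s^*$.* Consider the plan that imitates $s^\dagger$ for $N$ periods and $s^*$ thereafter. From period $N$ on, $\Lambda_t$ is a supermartingale. Markov's inequality gives, for $t\ge N$,

$$
\mathbb Q(\Lambda_t>\varepsilon)\le\mathbb Q(M_N>M)+\varepsilon^{-1}\,\mathbb E\big[\Lambda_N\mathbf 1\{M_N\le M\}\big]\le2\varepsilon .
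$$

The plan's law is at most $R^N$ times the law under type $s^*$. Step 2 of the proof of Theorem 1 therefore applies, with a limit $\tau'\le R^N\tau^{s^*}$. This limit is concentrated on self-confirming states with $\mu(s^*)>0$. It gives probability at least $1-2\varepsilon$ to the closed set $\{\mu(\mathcal B)\le\varepsilon\mu(s^*)\}$.

At such a state, Step 1 and Lemma 3 give $\bar s(\xi)=s_\nu$ with $\nu(s^*)\ge1-\varepsilon$. Since $A_0$ is finite, $B(s_\nu)\subset B(s^*)$ when $\varepsilon$ is small, and then $U(\xi)\ge V(s^*)$. By (2), every limit of equilibrium payoffs is at least $(1-2\varepsilon)V(s^*)+2\varepsilon\min u_1$. Let $\varepsilon\to0$. ∎

### A.2 Proof of Proposition 1

Since $x+y<1$, the payoff $u_1$ is strictly supermodular and $s^*$ is confound-defeating. Also, $B(s^*)=\{C\}$ and $V(s^*)=p$.

*Part 1.* If $s'$ confounds $s^*$ at no $\theta<1$, there is no trap, and Corollary 1 applies. Otherwise, suppose $G(s^{\mathrm{av}})>0$. Let $c_0$ be the least number in $[0,1)$ with $G(c_0s^*+(1-c_0)s')\ge0$. Then (3) holds and $m>c_0$, so Theorem 5(2) applies.

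*Part 2.* Suppose first that $\theta=0$. Let the short-run players always defect and the rational type always accommodate. The relative weights of the commitment types never change. Since $G(s^{\mathrm{av}})\le0$ and $G(0,0)<0$, defecting is optimal. This equilibrium yields $1-p+py$, which she can guarantee by always accommodating.

Now suppose that $\theta>0$ and $y=0$. Put $b=-G(s^{\mathrm{av}})\ge0$ and $\Gamma=G(s^*)+g$, so that $G(0,q)=\Gamma q-g$. Let $o$ denote the posterior odds that player 1 is committed rather than rational. If the rational type is likely enough, then initially

$$
ob\le\Gamma-g. \tag{5}
$$

Let the short-run players always cooperate with probability $\theta$. Let the rational type play $(0,q)$, where $q=(g+ob)/\Gamma$. By (5), $q\in(0,1]$.

Again the relative weights of the commitment types never change. The short-run player is indifferent, because $G(0,q)+o\,G(s^{\mathrm{av}})=0$. After $A$, the odds weakly fall. After $F$, they become $o/q$, and

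$$
\frac{ob}{q}=\frac{\Gamma\,ob}{g+ob}\le\Gamma-g .
$$

So (5) holds at every history. Since $y=0$, every strategy $(0,q)$ is a myopic best response, and player 1's actions do not affect future short-run play. This is an equilibrium with payoff $\theta p+(1-\theta)(1-p)$.

*Part 3.* Always fighting is tough, and $f(s')\ne f(s^*)$ because $\theta\neq0$. Apply Theorem 4. ∎

### A.3 Proof of Theorem 5(3)

Take the deterrence game with $x=1/2$, $y=0$, $g=1$, and commitment types $s^*=(0,1)$ and $s'=(p,p)$. These types are confounded at $D$. Given $c_0$, take $p$ near $1$ and set

$$
l=\frac{c_0(2p-1)-(1-p)}{p-c_0(2p-1)}>0 .
$$

Then $G(c_0s^*+(1-c_0)s')=0$, $G(s')<0$, and $G(s^*)>0$. So $c_0$ is the least number satisfying (3), and it equals LW's threshold. Moreover, $V(s^*)=p$ and $V_0(s^*)=1-p$. Give $s^*$ the share $m$ of the commitment probability.

If $m\le c_0$, let actions be observed. Proposition 1(2) gives $\underline U_1(\delta)=V_0(s^*)$, as required.

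If $m>c_0$, put

$$
\chi=1-\beta^*=\frac{c_0(1-m)}{(1-c_0)m},\qquad e=\frac{\chi p-(1-p)}{p-\chi(1-p)} .
$$

For $p$ near $1$ we have $e\in(0,1)$, and $e\to\chi$ as $p\to1$. Let the public signal be an alarm or silence. Fighting always produces an alarm, and accommodating produces one with probability $e$. Assumption 1 holds. Against $C$, an alarm multiplies the odds of $s^*$ relative to $s'$ by

$$
\frac{1-p+pe}{p+(1-p)e}=\chi .
$$

It therefore lowers the share of $s^*$ from $m$ to exactly $c_0$.

Consider the following strategies. In period 0, the short-run player cooperates and the rational type accommodates after both signals. After an alarm, the short-run players defect and the rational type accommodates forever. This continuation is an equilibrium, as in Proposition 1(2), with payoff $1-p$. After silence, play follows any equilibrium of the continuation game. Its payoff lies in $[1-p,p]$.

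If $\mu_0(\omega_R)>0$ is small, cooperating in period 0 is optimal, because $m>c_0$. Accommodating is optimal because it maximizes both the stage payoff and the probability of silence. So these strategies form an equilibrium, and

$$
\limsup_{\delta\to1}\underline U_1(\delta)\le(1-e)V(s^*)+e\,V_0(s^*).
$$

For $p$ close enough to $1$, we have $1-e<\beta'$. ∎
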